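\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\S}{\mathfrak{S}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ld}{ld}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{formula}{Formula}

\begin{document}

\title{Automorphisms of Hilbert Schemes of Points in Higher Dimensions}
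\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilbert scheme of $n$ points on a smooth complex projective variety $X$ of dimension at least three is singular for $n\ge4$ and reducible for large $n$. We prove for every $n\ge 3$ that an isomorphism between two such Hilbert schemes, or between their smoothable components, descends to the symmetric products. In particular the Hilbert scheme determines both $X$ and $n$. This is false for surfaces, and in higher dimensions it was known only in the smooth range $n\le 3$. We then compute the automorphism group of the smoothable component for every $X$ and every $n\ge3$. It consists of the natural automorphisms composed with explicit twists coming from the Albanese variety. For threefolds we prove that this is also the automorphism group of the entire reduced Hilbert scheme.
\end{abstract}
\maketitle

\tableofcontents

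\section{Introduction}
\noindent
Let $X$ be a smooth complex projective variety, and write $X^{[n]}$ for the Hilbert scheme of its subschemes of length $n$. An automorphism $g$ of $X$ carries subschemes to subschemes, and so gives an automorphism
\[
g^{[n]}:X^{[n]}\rightarrow X^{[n]}.
\]
Automorphisms of this form are called \textit{natural}. One would like to know what other automorphisms there are, and whether $X$ can be recovered from $X^{[n]}$.

For surfaces there is now a good picture. Beauville \cite{Bea} found an involution of the Hilbert square of a quartic surface which moves the divisor of non-reduced subschemes, and Yoshioka \cite{Yo} found non-isomorphic K3 surfaces with isomorphic Hilbert schemes. Belmans, Oberdieck, and Rennemo \cite{BOR} asked whether automorphisms preserving this divisor are natural, apart from one known exception. Sasaki \cite{Sas} and Girardet \cite{Gi} gave counterexamples on abelian surfaces, and Bansal, Sarkar, and Vats \cite{BSV1} classified the surfaces on which counterexamples occur. Sarkar \cite{Sar1} then showed that the divisor is always preserved unless the surface is K3 or abelian.

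In dimension at least three, $X^{[n]}$ is smooth only for $n\le 3$. For large $n$ it is reducible \cite{Ia}, and it can be non-reduced \cite{Je}. Even the \textit{smoothable component} $X^{[n]}_{\sm}$, the closure of the locus of reduced subschemes, can have non-Gorenstein singularities \cite{GM}. Girardet \cite[Proposition 1]{Gi} showed that $\S_n$-equivariant automorphisms of $X^n$ induce automorphisms of $X^{[n]}_{\sm}$. Results in the converse direction have been confined to the smooth range. After work on Hilbert squares of projective spaces \cite{BOR} and hypersurfaces \cite{Wa}, Sarkar \cite{Sar2} recently proved for $n=2,3$ that every automorphism of $X^{[n]}$ descends to the symmetric product $X^{(n)}$, and that $X^{[n]}$ determines $X$. This leaves the following question, which is part of \cite[Problem 1]{BSV3}:

\begin{question}
For varieties of dimension at least three and arbitrary $n$, what are the isomorphisms between Hilbert schemes of $n$ points? When are they all natural?
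\end{question}

Our first result holds with no restriction on the geometry of the varieties. We write $\pi_X$ for the Hilbert--Chow morphism.

\begin{theorem}\label{iso}
Let $X,Y$ be smooth projective varieties of dimension at least $3$, and let $n,m\ge2$ be integers, not both equal to $2$. Let $f$ be an isomorphism
\[
X^{[n]}_{\red}\rightarrow Y^{[m]}_{\red}\qquad\text{or}\qquad X^{[n]}_{\sm}\rightarrow Y^{[m]}_{\sm}.
\]
Then $n=m$ and $X\cong Y$. Moreover $f(X^{[n]}_{\sm})=Y^{[n]}_{\sm}$, and there is an isomorphism $\bar f:X^{(n)}\to Y^{(n)}$ with $\pi_Y\circ f=\bar f\circ\pi_X$. In particular $f$ preserves the locus of non-reduced subschemes.
\end{theorem}

An isomorphism of schemes $X^{[n]}\to Y^{[m]}$ induces one of the first kind. The omitted case $n=m=2$ is contained in \cite[Theorems A--C]{Sar2}. So is the case $n=m=3$, which we keep because it costs only a few lines.

We next describe the automorphisms. Let $A$ be the largest abelian subvariety of $\Aut^0(X)$. It acts on $\Alb(X)$ by translations, through a homomorphism $\nu:A\to\Alb(X)$. Let $\sigma:X^{[n]}\to\Alb(X)$ be the summation morphism. Given a homomorphism $h:\Alb(X)\to A$, we may move each subscheme by an automorphism depending on its sum:
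\[
\tau_h(Z)=h(\sigma(Z))\cdot Z .
\]
Set
\[
U_n(X)=\{h\in\Hom(\Alb(X),A)\,:\,1+n\nu h\text{ is an automorphism of }\Alb(X)\}.
\]
For $h\in U_n(X)$ the map $\tau_h$ is an automorphism of $X^{[n]}$ (Section \ref{examples}). These account for everything:

\begin{theorem}\label{aut}
Let $\dim X\ge3$ and $n\ge 3$. Every automorphism of $X^{[n]}_{\sm}$ can be written uniquely as $g^{[n]}\circ\tau_h$ with $g\in\Aut(X)$ and $h\in U_n(X)$. In particular it extends to the scheme $X^{[n]}$.
\end{theorem}

\begin{corollary}\label{criterion}
For $\dim X\ge 3$ and $n\ge3$, the variety $X^{[n]}_{\sm}$ has an unnatural automorphism if and only if either
\begin{itemize}
\item[(i)] $\Hom(\Alb(X)/\nu(A),A)\ne0$, or
\item[(ii)] $A$ has infinitely many group automorphisms.
\end{itemize}
\end{corollary}

The criterion does not depend on $n$. It shows for instance that all automorphisms are natural when $X$ is an abelian variety of Picard rank $1$. This settles, in dimension at least $3$ and for $n\ge3$, the analogue of \cite[Question 2]{Gi}.

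The other components of $X^{[n]}$ are largely unknown. We can nevertheless control the action on all of them for threefolds:

\begin{theorem}\label{full}
Let $n\ge3$. Suppose that $\dim X=3$, or that $\dim X\ge4$ and $n\le 13$. Then restriction gives an isomorphism
\[
\Aut(X^{[n]}_{\red})\cong\Aut(X^{[n]}_{\sm}).
\]
For example, $\Aut((\P^3)^{[n]}_{\red})=\PGL_4(\C)$ for every $n\ge 3$.
\end{theorem}

In general we show that the kernel of the restriction map acts faithfully on the Gorenstein subschemes. We do not determine it for $\dim X\ge4$ and $n\ge14$, and we do not treat automorphisms acting only on the nilpotent structure. See Section \ref{open}.

The proof of Theorem \ref{iso} adapts the Noether--Fano method of birational rigidity (see \cite{Co}). A second Hilbert--Chow morphism would give a linear system on $X^{(n)}$ with base locus along the diagonal. We bound its singularities uniformly in $n$. The cone theorem then shows that an adjoint divisor is nef, unless $X$ is one of a few explicit varieties. It follows that each of the two morphisms has strictly larger discrepancies than the other. Nothing needs to be known about the singularities of the Hilbert scheme.

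Several ingredients have antecedents. Proposition \ref{ray} is in \cite{BSV1} for $n\le3$. The discrepancies of symmetric products are studied in \cite{BSV2}, and log canonical thresholds of the diagonal for surfaces in \cite{Sca}. The collinear locus of Subsection \ref{special} is used for $n=3$ in \cite{Sar2}, and Lemma \ref{lift} follows the approach of \cite{BOR}. The maps $\tau_h$ generalize the examples of \cite{Sas}, \cite{Gi} and \cite{BSV1}. Sufficient conditions for naturality in higher dimensions appear in \cite[Theorem C]{BSV1} and \cite[Theorem B]{Sar2}. The proof of Theorem \ref{full} is modeled on Chow's treatment of automorphisms of Grassmannians \cite{Cho}.

\subsection{Conventions}\hfill\\
We work over $\C$, and varieties are irreducible. Unless stated otherwise, $X$ is smooth and projective of dimension $d\ge3$, and $n\ge2$. Curves are complete and irreducible. Singular homology and cohomology have rational coefficients. The symbol $\Hom$ denotes homomorphisms of abelian varieties.

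\subsection{Plan of the paper}\hfill\\
Section \ref{prelim} collects the facts we quote. In Section \ref{examples} we construct the automorphisms $\tau_h$ and decide when nontrivial ones exist. Section \ref{numerical} contains the calculations with curves, divisors and discrepancies. In Section \ref{proofs} we show that an isomorphism preserves the smoothable component, descend it to the symmetric product, and lift it to the Cartesian product, where it can be written down. We then return to the other components.

\section{Preliminaries}\label{prelim}

\subsection{Hilbert schemes of points}\hfill\\
Write $\pi:X^{[n]}\to X^{(n)}$ for the Hilbert--Chow morphism, $q:X^n\to X^{(n)}$ for the quotient map, and $\Delta\subset X^{(n)}$ for the big diagonal. The map $q$ is \'etale in codimension one. The variety $X^{(n)}$ is normal and $\Q$-factorial, and its singular locus is $\Delta$, of codimension $d$. The morphism $\pi$ has connected fibers and is an isomorphism away from $\Delta$ \cite{Fo}. For $n\le3$ the scheme $X^{[n]}$ is smooth and irreducible \cite{Ch}.

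Choose disjoint coordinate balls $U_i$ about the points of a cycle $\sum k_ix_i$. The fiber of $\pi$ over this cycle has the analytic neighborhood $\prod U_i^{[k_i]}$, and a subscheme is smoothable if and only if its connected components are. In particular the fiber is a product of punctual Hilbert schemes of $\C^d$. We will use that finite Gorenstein subschemes are smoothable when $d=3$ \cite{Kl}, and for every $d$ when their length is at most $13$ \cite[Theorem A]{CJN}.

Let $B=-c_1(\O_X^{[n]})$. The discriminant of the trace form on $\O_X^{[n]}$ is a section of $\O(2B)$ which vanishes exactly at the non-reduced subschemes. The fiber of $\pi$ over a cycle $2x_1+x_2+\dots+x_{n-1}$ with distinct $x_i$ is $\P^{d-1}$. We write $\ell$ for a line in such a fiber, so that $B\cdot\ell=-1$. These fibers sweep out a dense open subset of a prime divisor $E\subset X^{[n]}_{\sm}$. Near them the Hilbert scheme is smooth, $E=2B$, and the discrepancy of $E$ over $X^{(n)}$ is $(d-2)/2$.

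\subsection{Albanese varieties}\hfill\\
Fix $x_0\in X$ and normalize $\alb:X\to\Alb(X)$ by $\alb(x_0)=0$. We write $\sigma$ for the map $\sum x_i\mapsto\sum\alb(x_i)$ on each of $X^n$, $X^{(n)}$ and $X^{[n]}$. On $X^{(n)}$ it is the Albanese map.

Every abelian subvariety of the connected algebraic group $\Aut^0(X)$ is central, so there is a largest one $A$. The homomorphism $\nu:A\to\Alb(X)$ is defined by $\alb(a\cdot x)=\alb(x)+\nu(a)$. It has finite kernel by the Nishi--Matsumura theorem (see \cite{Br}).

\subsection{Birational geometry}\hfill\\
We write $\ld(v)$ for the log discrepancy of a divisorial valuation $v$ with value group $\Z$. We use the following standard results.

\begin{itemize}
\item[(B1)] \textit{Negativity} \cite[Lemma 3.39]{KM}. Let $\rho$ be a proper birational morphism of normal varieties and $R$ a $\Q$-Cartier divisor on the source. If $-R$ is $\rho$-nef and $\rho_*R\ge0$, then $R\ge0$.
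\item[(B2)] \textit{Finite covers} \cite[Proposition 5.20 and its proof]{KM}. Under a finite cover which is \'etale in codimension one, klt pairs pull back to klt pairs. If $w$ extends $v$ with ramification index $r$, then $\ld(w)=r\ld(v)$.
\item[(B3)] \textit{Cone theorem} \cite[Theorem 3.7]{KM}. For a projective klt pair $(V,\Theta)$, the closed cone of curves is generated by its $(K_V+\Theta)$-nonnegative part and by $(K_V+\Theta)$-negative extremal rays, each spanned by a rational curve.
\item[(B4)] \textit{Long rays}. The length of a $K_X$-negative extremal ray is the least value of $-K_X$ on its rational curves. If some ray has length greater than $d$, then $X\cong\P^d$ \cite{Wi}, \cite{CMS}. If $d=3$ and some ray has length $3$, then $X$ is a quadric or a $\P^2$-bundle over a curve \cite{Mo}, \cite{Mi}.
\item[(B5)] \textit{Arrangements} \cite{Mu}. The log canonical threshold of a hyperplane arrangement is the minimum, over its proper flats, of the codimension divided by the number of hyperplanes containing the flat. For a product of Vandermonde determinants in disjoint sets of variables, the largest set having $k\ge 2$ elements, it therefore equals $2/k$.
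\item[(B6)] \textit{Free curves} \cite[Theorem II.3.11]{Ko}. A rational curve through a very general point of a smooth projective variety has negative canonical degree.
\end{itemize}

\section{Unnatural automorphisms from the Albanese variety}\label{examples}

\subsection{The construction}\hfill\\
For $h\in\Hom(\Alb(X),A)$, the formula $\tau_h(Z)=h(\sigma(Z))\cdot Z$ defines compatible endomorphisms of $X^n$, $X^{(n)}$ and $X^{[n]}$. The last of these preserves $X^{[n]}_{\sm}$.

\begin{proposition}\label{twists}
The following are equivalent: $h\in U_n(X)$; the map $\tau_h$ is an automorphism of $X^{[n]}$; the map $\tau_h$ is an automorphism of $X^{(n)}$. These automorphisms form a group. If $n\ge3$, then $\tau_h$ agrees with a natural automorphism on $X^{[n]}_{\sm}$ only when $h=0$.
\end{proposition}
\begin{proof}
From the definition of $\nu$ we get
\[
\sigma\circ\tau_h=(1+n\nu h)\circ\sigma,\qquad \tau_{h'}\circ\tau_h=\tau_{h+h'(1+n\nu h)}.
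\]
If $h\in U_n(X)$, then $h'=-h(1+n\nu h)^{-1}$ lies in $U_n(X)$ and gives the inverse of $\tau_h$. If $\tau_h$ is an automorphism of $X^{[n]}$, then it is birational on $X^{(n)}$. In this case, and also when it is an automorphism of $X^{(n)}$, the induced map $1+n\nu h$ on the Albanese variety is invertible. The second formula gives the group law.

Suppose that $\tau_h=g^{[n]}$ on $X^{[n]}_{\sm}$. The corresponding equivariant maps on $X^n$ differ by a central element of $\S_n$, so they agree when $n\ge 3$. Thus $h(\sigma(x))\cdot x_1=g(x_1)$ for all $x=(x_1,\dots,x_n)$. Comparing $(x_1,x_2,x_0,\dots,x_0)$ with $(x_1,x_0,\dots,x_0)$ shows that $h(\alb(x_2))$ fixes $g(x_1)$, for all $x_1$ and $x_2$. Hence $h=0$.
\end{proof}

If $X$ is an abelian variety, then $\tau_h$ acts on $X^n$ by the matrix with $1+h$ on the diagonal and $h$ elsewhere. These are matrices of the kind considered in \cite[Section 3]{Gi}.

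\subsection{Existence of nontrivial twists}\hfill\\
Corollary \ref{criterion} follows from Theorem \ref{aut} and the next statement.

\begin{proposition}
For $n\ge3$, we have $U_n(X)\neq\{0\}$ if and only if (i) or (ii) of Corollary \ref{criterion} holds.
\end{proposition}
\begin{proof}
As usual, $1+n\nu h$ is invertible if and only if $1+nh\nu\in\End(A)$ is. Under (i) there is $h\ne0$ with $h\nu=0$, and it lies in $U_n(X)$.

Under (ii), choose $r:\Alb(X)\to A$ such that $r\nu$ is multiplication by an integer $N>0$. This is possible by Poincar\'e reducibility. The ring $\End(A)/nN\End(A)$ is finite, so there is a unit $1+nNy$ with $y\neq0$. Then $h=yr$ is a nonzero element of $U_n(X)$.

Suppose that both conditions fail and $h\in U_n(X)$. Then $1+nh\nu$ has finite order and acts trivially on $H_1(A,\Z/n\Z)$. As $n\ge3$, it is the identity by Minkowski's lemma. So $h\nu=0$, and $h=0$ because (i) fails.
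\end{proof}

\section{Numerical calculations}\label{numerical}

\subsection{Curves contracted by the Hilbert--Chow morphism}\hfill\\
Although the fibers of $\pi$ may have many components, their curves span a single ray.

\begin{proposition}\label{ray}
Let $X$ be smooth and quasi-projective of dimension $d\ge3$, and let $H$ be $X^{[n]}_{\red}$ or $X^{[n]}_{\sm}$. Every curve in $H$ contracted by $\pi$ is homologous in $H$ to a positive multiple of $\ell$.
\end{proposition}
\begin{proof}
It suffices to show that a class $\alpha\in H^2(H)$ with $\alpha\cdot\ell=0$ vanishes on every contracted curve $C$. The multiple is then positive because $H$ is quasi-projective. Write $H_k$ for the reduced Hilbert scheme of $k$ points of $\C^d$ or for its smoothable component, according to the choice of $H$. Let $T\subset\SL_d$ be the diagonal torus.

\textit{Step 1: fixed points.} A weight vector for $T$ in $\C[z_1,\dots,z_d]$ is a monomial times a polynomial in $z_1\cdots z_d$. It is therefore a monomial times a unit at the origin. So the $T$-fixed subschemes supported at the origin are exactly the monomial ones.

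We recall Hartshorne's distraction \cite{Ha} of a monomial ideal $I$ of colength $k$. For $a=(a_{ij})\in\C^{dk}$, where $1\le i\le d$ and $0\le j<k$, replace each minimal generator $z^u$ of $I$ by $\prod_i\prod_{j<u_i}(z_i-a_{ij})$. This gives a flat family of length $k$, with support cycle
\[
\sum_{z^u\notin I}(a_{1u_1},\dots,a_{du_d}).
\]
We obtain a morphism $\delta:\C^{dk}\to H_k$ with $\delta(0)=I$. It is $T$-equivariant when $a_{ij}$ is given the weight of the $i$-th coordinate. Its general member is reduced, so $I$ is smoothable. If at most one equality $a_{ij}=a_{ij'}$ holds, then all multiplicities of $\delta(a)$ are at most $2$. This condition fails only in codimension two.

\textit{Step 2: reduction to $H_k$.} The fiber containing $C$ is a product of punctual Hilbert schemes. A product of copies of $T$ acts on it with finitely many fixed points. By Borel's fixed point theorem on the Chow variety, $C$ is homologous to a sum of invariant curves. So we may assume that $C$ is the closure of a one-dimensional orbit. Then only one connected component of the subscheme moves, say of length $k\ge2$, and the others are monomial.

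Keep the other components fixed and let this one vary in a coordinate ball. This pulls $\alpha$ back to the open subset of $H_k$ of subschemes supported in the ball. By scaling, that subset is homotopy equivalent to $H_k$. The resulting class in $H^2(H_k)$ still vanishes on $\ell$, since the fixed components can be smoothed. We may thus assume that $H=H_k$ and that $C$ is a $T$-orbit closure supported at the origin.

\textit{Step 3: equivariant cohomology.} Let $\Omega\subset H_k$ be the smooth open set where all multiplicities are at most $2$. The complement in $\Omega$ of the irreducible divisor $E\cap\Omega$ is the configuration space of $\C^d$, which has $H^2=0$. So $H^2(\Omega)$ is spanned by the class of $E$. Since $E\cdot\ell=-2$, we get $\alpha|_\Omega=0$.

The space $B\SL_d$ is $3$-connected, so $H^2_{\SL_d}(M)=H^2(M)$ for $M=H_k$ and $M=\Omega$. Hence $\alpha$ lifts to a class $\tilde\alpha\in H^2_T(H_k)$ which vanishes on $\Omega$. By Step 1, $\delta^*\tilde\alpha$ vanishes outside a subset of complex codimension two in $\C^{dk}$, so it is zero. Therefore $\tilde\alpha$ restricts to zero at every monomial ideal.

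The torus acts on the normalization $\P^1$ of $C$ through a nonzero character $\chi$. The restrictions of $\tilde\alpha$ to the two fixed points differ by $\pm(\alpha\cdot C)\chi$. Both are zero, so $\alpha\cdot C=0$.
\end{proof}

\subsection{Divisors on the smoothable component}\hfill\\
Let $\mu:W\to X^{[n]}_{\sm}$ be a projective resolution which is an isomorphism over the smooth locus, and put $\rho=\pi\circ\mu$. The $\rho$-exceptional prime divisors $\Gamma$ are those lying over $\Delta$. Define $a(\Gamma)$ and $b(\Gamma)$ by
\[
K_W=\rho^*K_{X^{(n)}}+\sum a(\Gamma)\Gamma,\qquad \operatorname{div}(\mu^*\mathrm{disc})=2\sum b(\Gamma)\Gamma .
\]
Thus $\mu^*B\sim_\Q\sum b(\Gamma)\Gamma$, and $b(\Gamma)>0$ for every exceptional $\Gamma$.

Let $L$ be a line bundle on $X^{[n]}_{\sm}$ and put $c=L\cdot\ell$. By Proposition \ref{ray}, $\mu^*(L+cB)$ is numerically trivial over $X^{(n)}$. Applying (B1) with both signs, we obtain:

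\begin{formula}\label{decomp}
If $\Lambda$ is a divisor in the class of $\mu^*L$ and $D=\rho_*\Lambda$, then
\[
\Lambda=\rho^*D-c\sum b(\Gamma)\Gamma .
\]
\end{formula}

Write $D_1$ for the numerical class on $X$ obtained by restricting $q^*D$ to a factor of $X^n$. By symmetry it does not matter which factor we use.

\begin{lemma}\label{degree}
If $L$ is nef, then $D_1\cdot C\ge c(n-1)$ for every curve $C\subset X$.
\end{lemma}
\begin{proof}
Fix a set $Z_0$ of $n-1$ smooth points of $C$. The map $y\mapsto Z_0\sqcup\{y\}$ extends to the normalization of $C$. The discriminant vanishes on it exactly at the points of $Z_0$, each time to order two. So $B$ has degree $n-1$ on this curve, and $L$ has degree $D_1\cdot C-c(n-1)$.
\end{proof}

\subsection{Discrepancies}\hfill\\
There may be many exceptional divisors besides $E$. The following estimate applies to all of them. Set
\[
t=\min\left(d-2,\ \frac{d}{n-1}\right).
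\]

\begin{proposition}\label{discrepancy}
Every $\rho$-exceptional prime divisor satisfies $a(\Gamma)\ge t\,b(\Gamma)>0$.
\end{proposition}
\begin{proof}
Let $v$ be the valuation of $\Gamma$, and let $w$ be an extension to $X^n$, with ramification index $r$. Take a general point $(x_1,\dots,x_n)$ of the center of $w$. Partition the indices into clusters according to which $x_i$ coincide, and let $k\ge2$ be the size of a largest cluster.

Choose rational functions $z_1,\dots,z_d$ on $X$ which are \'etale coordinates at each $x_i$, and such that each $z_j$ separates the distinct points among the $x_i$. Write $z_{ij}$ for the pullback of $z_j$ from the $i$-th factor. The $z_{ij}$ are \'etale coordinates on $X^n$ near our point.

We bound $\ld(v)$ in two ways. First let $V_j=\prod_{i<i'}(z_{ij}-z_{i'j})$. Then $V_j^2$ is the determinant of the trace form on $1,z_j,\dots,z_j^{n-1}$, so it is a regular multiple of the discriminant. Hence $w(V_j)\ge r\,b(\Gamma)$. Up to a unit, $V_1\cdots V_d$ is a product of Vandermonde determinants in disjoint sets of at most $k$ variables. By (B2) and (B5),
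\begin{equation}\label{first}
\ld(v)=\frac{\ld(w)}r\ \ge\ \frac{2}{kr}\sum_{j=1}^d w(V_j)\ \ge\ \frac{2d}{k}\,b(\Gamma).
\end{equation}

Second, the inertia group of $w$ is cyclic of order $r$. A generator $\gamma\in\S_n$ acts on a uniformizer, to first order, by a primitive $r$-th root of unity $\zeta$. It fixes the center of $w$ pointwise, so it preserves each cluster. Fix a cluster of size $k$. The differences $z_{ij}-z_{i'j}$ with $i,i'$ in this cluster span a representation of $\langle\gamma\rangle$ of dimension $d(k-1)$ which is defined over $\Q$.

Choose an eigenbasis $y_s$, with eigenvalues $\zeta^{c_s}$ where $1\le c_s\le r$. The $y_s$ vanish on the center and $w(y_s)\equiv c_s\pmod r$, so $w(y_s)\ge c_s$. The eigenvalues, with multiplicities, are stable under inversion, so the average of the $c_s$ is at least $r/2$. Finally the $y_s$ are part of a coordinate system, so $\ld(w)\ge\sum w(y_s)$. This gives
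\begin{equation}\label{second}
\ld(v)\ge\frac{d(k-1)}2 .
\end{equation}

Combining \eqref{first} and \eqref{second},
\[
a(\Gamma)=\ld(v)-1\ \ge\ \left(1-\frac{2}{d(k-1)}\right)\ld(v)\ \ge\ \theta_k\,b(\Gamma),\qquad \theta_k=\frac{2d(k-1)-4}{k(k-1)}.
\]
We have $\theta_2=d-2\ge t$. If $d=k=3$, then $\theta_k=4/3>t$. In all other cases $d(k-2)\ge4$, which is equivalent to $\theta_k\ge d/(k-1)$. Since $k\le n$, we again have $\theta_k\ge t$.
\end{proof}

\subsection{A nef adjoint divisor}\hfill\\
For $n\ge3$, call the pair $(X,n)$ \textit{special} if $X\cong\P^d$, or if $d=n=3$ and $X$ is a quadric or a $\P^2$-bundle over a curve.

\begin{proposition}\label{adjoint}
Suppose that $n\ge3$ and $(X,n)$ is not special. Let $L$ be a globally generated line bundle on $X^{[n]}_{\sm}$ with $c=L\cdot\ell>0$. Then
\[
K_W+\frac tc\,\mu^*L\ \sim_\Q\ \rho^*N+\sum\big(a(\Gamma)-t\,b(\Gamma)\big)\Gamma,
\]
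where $N$ is a nef $\Q$-divisor on $X^{(n)}$ and the sum is effective.
\end{proposition}
\begin{proof}
By Formula \ref{decomp} the identity holds with $N=K_{X^{(n)}}+\frac tcD$, and the sum is effective by Proposition \ref{discrepancy}. We must show that $N$ is nef.

Choose an integer $j>t/c$ and a general, hence smooth, member $\Lambda\in|j\mu^*L|$. Put $\Theta=\frac{t}{cj}\rho_*\Lambda$. By Formula \ref{decomp},
\[
K_W+\frac t{cj}\Lambda=\rho^*(K_{X^{(n)}}+\Theta)+\sum\big(a(\Gamma)-t\,b(\Gamma)\big)\Gamma .
\]
The pair $(W,\frac t{cj}\Lambda)$ is klt and the sum is effective. So $(X^{(n)},\Theta)$ is klt, and so is $(X^n,q^*\Theta)$ by (B2).

Suppose that $N\sim_\Q K_{X^{(n)}}+\Theta$ is not nef. By (B3), $q^*N$ is negative on a rational curve in $X^n$. A rational curve in a product is homologous to the sum of its projections, so $K_X+\frac tcD_1$ is negative on some curve of $X$. The class $D_1$ is nef by Lemma \ref{degree}. By (B3) on $X$, the class $K_X+\frac tcD_1$ is therefore negative on a $K_X$-negative extremal ray. Every rational curve $R$ in this ray satisfies
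\[
-K_X\cdot R\ >\ \frac tc\,D_1\cdot R\ \ge\ t(n-1),
\]
again by Lemma \ref{degree}. Now $t(n-1)=d$, except that $t(n-1)=2$ when $d=n=3$. By (B4) the pair $(X,n)$ is special, a contradiction.
\end{proof}

\subsection{The special pairs}\label{special}\hfill\\
If $(X,n)$ is special, let $X\to S$ be the bundle map in the case of a $\P^2$-bundle, and the map to a point otherwise.

\begin{proposition}\label{collinear}
Let $(X,n)$ be special. There is a closed subset of $X^{[n]}_{\sm}$ of codimension at least two with the following property. If $L$ is nef and $c=L\cdot\ell>0$, then the subset contains every curve $C$ which has $L\cdot C=0$ and is contracted by $X^{[n]}_{\sm}\to S^{(n)}$.
\end{proposition}
\begin{proof}
Embed $X$ in a projective space so that the fibers over $S$ contain lines. We take the locus of subschemes contained in a line of the ambient space. Such a subscheme is specified by a subscheme of length two, which determines the line, and a residual divisor of degree $n-2$. So the locus has dimension at most $2d+n-2\le nd-2$.

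Let $\eta$ be the nef class on $X^{[n]}_{\sm}$ induced from $\O(1)^{\boxtimes n}$ on $X^n$. By Formula \ref{decomp}, $L\equiv\lambda\eta-cB$ modulo classes pulled back from $S^{(n)}$, for some $\lambda\in\Q$. Lemma \ref{degree}, applied to a line in a fiber, gives $\lambda\ge c(n-1)$.

The class $(n-1)\eta-B$ is $c_1(\O(n-1)^{[n]})$. It is the pullback of the Pl\"ucker class under the morphism sending $Z$ to the space of forms of degree $n-1$ vanishing on $Z$. Since
\[
0=L\cdot C=\big(\lambda-c(n-1)\big)\,\eta\cdot C+c\,\big((n-1)\eta-B\big)\cdot C
\]
and both terms are nonnegative, this morphism is constant on $C$.

Let $Z_1\ne Z_2$ be points of $C$, and choose $Z_1\subset Z'\subset Z_1\cup Z_2$ with $Z'$ of length $n+1$. Then $Z'$ imposes only $n$ conditions on forms of degree $n-1$. The Hilbert function of $Z'$ increases strictly until it reaches $n+1$. If it were at least $3$ in degree one, it would reach $n+1$ by degree $n-1$. So $Z'$, and with it $Z_1$, lies on a line.
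\end{proof}

\section{Proof of main theorems}\label{proofs}
\noindent
Let $X,Y,n,m,f$ be as in Theorem \ref{iso}, and put $e=\dim Y$. We use $f$ to identify its source with its target, and add subscripts $X$ and $Y$ to the notation above. Let $L_X$ and $L_Y$ be the pullbacks of very ample line bundles on $X^{(n)}$ and $Y^{(m)}$. By Proposition \ref{ray}, if either $L_X\cdot\ell_Y$ or $L_Y\cdot\ell_X$ is zero, then $\ell_X$ and $\ell_Y$ are proportional. In that case $\pi_X$ and $\pi_Y$ contract the same curves.

\subsection{Fixing the smoothable component}\hfill\\
Suppose that $f$ is an isomorphism of the reduced Hilbert schemes, and that $V=Y^{[m]}_{\sm}$ is a component of $X^{[n]}_{\red}$ different from $X^{[n]}_{\sm}$. Both Hilbert schemes are then reducible, so $m\ge4$.

A general point $Z\in V$ lies on no other component. As a subscheme of $X$ it is not smoothable. One of its connected components is therefore not monomial in given local coordinates, and is moved by a one-parameter subgroup of the torus. The closure of the orbit is a rational curve through $Z$ which is contracted by $\pi_X$. It lies in $V$, since $V$ is the only component through $Z$. Thus a general point of $V$ lies on a rational curve in $V$ of $L_X$-degree zero.

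The morphism $\pi_Y$ is birational on $V$, so it does not contract all these curves. Hence $c=L_X\cdot\ell_Y>0$. If $(Y,m)$ is special, then $Y\cong\P^e$ and we contradict Proposition \ref{collinear}. Otherwise Proposition \ref{adjoint} shows that $K_W+\frac{t_Y}c\mu^*L_X$ is the sum of a nef and an effective divisor on a resolution $W$ of $V$. It is then nonnegative on curves through a very general point, contradicting (B6).

We conclude that $f(X^{[n]}_{\sm})=Y^{[m]}_{\sm}$. In particular $nd=me$.

\subsection{Descent to the symmetric product}\hfill\\
Write $H=X^{[n]}_{\sm}=Y^{[m]}_{\sm}$. We claim that $\pi_X$ and $\pi_Y$ contract the same curves. Suppose not, so that $L_X\cdot\ell_Y>0$ and $L_Y\cdot\ell_X>0$.

\medskip\noindent{\bf Case (I): }{\it One of the pairs is special.}
Say it is $(X,n)$. The curves $\ell_Y$ have $L_Y$-degree zero and sweep out a dense subset of the divisor $E_Y$. This contradicts Proposition \ref{collinear} once we know that $H\to S^{(n)}$ contracts them.

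There is only something to check if $S$ is a curve. Then $d=n=3$, so $e=m=3$ as well. The fiber of $\pi_Y$ over a cycle $3y$ contains the four-dimensional family of curvilinear subschemes, while $\dim S^{(3)}=3$. So $H\to S^{(3)}$ contracts some curve in this fiber. By Proposition \ref{ray} it contracts $\ell_Y$.

\medskip\noindent{\bf Case (II): }{\it Neither pair is special.}
We may assume that $n\ge3$. Let $\mu:W\to H$ be a resolution as before, and put $s=t_X/(L_Y\cdot\ell_X)$. Proposition \ref{adjoint} and the definition of the discrepancies give two expressions for one class:
\[
\rho_X^*N+R_X\ \sim_\Q\ K_W+s\mu^*L_Y\ \sim_\Q\ \rho_Y^*N'+R_Y .
\]
Here $N$ is nef, $N'$ is a $\Q$-divisor on $Y^{(m)}$, and
\[
R_X=\sum_{\rho_X\text{-exc.}}\big(a_X(\Gamma)-t_Xb_X(\Gamma)\big)\Gamma\ \ge0,\qquad R_Y=\sum_{\rho_Y\text{-exc.}} a_Y(\Gamma)\Gamma .
\]
The divisor $R_Y-R_X$ is $\rho_Y$-nef, and $\rho_{Y*}(R_X-R_Y)\ge0$. By (B1) we get $R_X\ge R_Y$. All $a_Y(\Gamma)$ and $b_X(\Gamma)$ in these sums are positive. Therefore:
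\begin{equation}\label{NF}
\text{every $\rho_Y$-exceptional $\Gamma$ is $\rho_X$-exceptional, and }a_X(\Gamma)>a_Y(\Gamma).
\end{equation}

If $m\ge3$, we may exchange the roles of $X$ and $Y$. Applying \eqref{NF} and its mirror image to the strict transform of $E_Y$ gives opposite strict inequalities, a contradiction.

If $m=2$, then $H$ is smooth and $W=H$. Formula \ref{decomp}, applied to a $\pi_X$-exceptional prime divisor $\Lambda$, shows that $\Lambda$ is a multiple of $\sum b_X(\Gamma)\Gamma$. So $E_X$ is the only such divisor. Now \eqref{NF} gives $E_Y=E_X$ and $(d-2)/2>(e-2)/2$. This contradicts $2e=nd\ge3d$.

\medskip
This proves the claim. The morphisms from the normalization of $H$ to the normal varieties $X^{(n)}$ and $Y^{(m)}$ are birational and contract the same curves. So there is an isomorphism $\bar f:X^{(n)}\to Y^{(m)}$ with $\pi_Y=\bar f\circ\pi_X$ on $H$. If $f$ is defined on all of $X^{[n]}_{\red}$, then by Proposition \ref{ray} the map $\pi_Y$ is constant on the fibers of $\pi_X$, which are connected. Each fiber meets $H$, so the identity holds everywhere.

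The isomorphism $\bar f$ preserves singular loci. Hence it identifies the big diagonals, and $d=e$ and $n=m$. The local fundamental group of the smooth locus at a cycle $\sum k_ix_i$ is $\prod\S_{k_i}$, which has order $n!$ exactly on the small diagonal. So $\bar f$ identifies the small diagonals, which are isomorphic to $X$ and $Y$. This proves Theorem \ref{iso}. \qed

\subsection{Lifting to the Cartesian product}

\begin{lemma}\label{lift}
For $n\ge3$, every automorphism $\bar f$ of $X^{(n)}$ lifts to an $\S_n$-equivariant automorphism of $X^n$.
\end{lemma}
\begin{proof}
Put $\Pi=\pi_1(X)$ and choose a base point near the small diagonal. The fundamental group of $X^{(n)}\setminus\Delta$ is $\Pi^n\rtimes\S_n$, where $\S_n$ is the local group at a point of the small diagonal. The cover $X^n$ corresponds to the projection onto $\S_n$. Let $\psi:\Pi^n\rtimes\S_n\to\S_n$ be the composite of this projection with $\bar f_*$. Since $\bar f$ preserves the small diagonal, $\psi$ restricts to an isomorphism on $\S_n$.

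The $i$-th factor $\Pi_i$ commutes with the stabilizer of $i$ in $\S_n$. For $n\ge4$ this stabilizer has trivial centralizer, so $\psi(\Pi_i)=1$. For $n=3$ we get $\psi(\Pi_1)\subset\langle\psi(23)\rangle$ and $\psi(\Pi_2)\subset\langle\psi(13)\rangle$. These two images are conjugate and commute with each other, so they are trivial. In both cases $\ker\psi=\Pi^n$.

Thus $\bar f$ lifts over the smooth locus, and by normalization to an automorphism of $X^n$. The lift normalizes $\S_n$. It preserves the set of transpositions, since they are the elements whose fixed locus has codimension $d$. So it induces an inner automorphism of $\S_n$, and becomes equivariant after composing with a permutation.
\end{proof}

\subsection{Equivariant automorphisms of the Cartesian product}

\begin{proposition}\label{equivariant}
For $n\ge3$, every $\S_n$-equivariant automorphism $F=(F_1,\dots,F_n)$ of $X^n$ has the form $(g\times\dots\times g)\circ\tau_h$ with $g\in\Aut(X)$ and $h\in U_n(X)$.
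\end{proposition}
\begin{proof}
The differential of $F$ identifies $\bigoplus\pr_i^*T_X$ with $\bigoplus F_i^*T_X$. Pullback by $\pr_i$ preserves endomorphism algebras, and hence indecomposability. By the Krull--Schmidt theorem for vector bundles \cite{At},
\[
F_1^*T_X\cong\bigoplus_i\pr_i^*\mathcal E_i
\]
for some vector bundles $\mathcal E_i$ on $X$.

Let $i\ne1$, and choose $j\notin\{1,i\}$. By equivariance $F$ maps the partial diagonal $\{x_1=x_j\}$ onto itself. Comparing normal bundles shows that $F_1^*T_X\cong\pr_1^*T_X$ on this diagonal. Restricting to a slice along which only $x_i$ varies, we see that $\mathcal E_i$ is trivial. Hence $F_1^*T_X$ is pulled back from the first factor.

For $w\in X^{n-1}$ put $\varphi_w=F_1(-,w):X\to X$. Both maps in
\[
H^0(X,T_X)\longrightarrow H^0(X^n,F_1^*T_X)\longrightarrow H^0(X,\varphi_w^*T_X)
\]
are bijective. For the first, this is because $F_1$ is an automorphism followed by a projection. For the second, it is because the bundle comes from the first factor. The last space is the tangent space of the scheme $\Mor(X,X)$ at $\varphi_w$. The composite is the differential of the orbit map for $G=\Aut^0(X)$, acting by composition on the left. So every orbit $G\cdot\varphi_w$ is open, with finite stabilizer.

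Since $X^{n-1}$ is connected, all $\varphi_w$ lie in one orbit. Put $w_0=(x_0,\dots,x_0)$ and let $G_0$ be the stabilizer of $\varphi_{w_0}$. We obtain a morphism $X^{n-1}\to G/G_0$, which lifts to $G$ on a connected finite \'etale cover. We choose the lift to pass through the identity. Its image is complete and irreducible, so it generates an abelian subvariety and lies in $A$. As $A$ is central, $G_0$ fixes every $\varphi_w$. The images of the $\varphi_w$ cover $X$, so $G_0$ is trivial.

Thus $\varphi_w=\beta(w)\circ\varphi_{w_0}$ for a unique morphism $\beta:X^{n-1}\to A$. It is symmetric and $\beta(w_0)=0$, so $\beta(x_2,\dots,x_n)=h'(\sum_{i\ge2}\alb(x_i))$ for a homomorphism $h':\Alb(X)\to A$. Set $g(x)=h'(-\alb(x))\cdot\varphi_{w_0}(x)$. By equivariance,
\[
F_i(x)=h'(\sigma(x))\cdot g(x_i)\qquad\text{for all }i.
\]
We have $F_1(x)=F_2(x)$ only when $x_1=x_2$. So $g$ is injective, and hence an automorphism of $X$. Conjugation by $g$ preserves $A$, and $F=(g\times\dots\times g)\circ\tau_h$ with $h=g^{-1}h'g$. Finally $h\in U_n(X)$ by Proposition \ref{twists}.
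\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
An automorphism of $X^{[n]}_{\sm}$ descends to $X^{(n)}$ by Theorem \ref{iso}. By Lemma \ref{lift} and Proposition \ref{equivariant}, it agrees with some $g^{[n]}\circ\tau_h$ on the reduced subschemes, and hence on $X^{[n]}_{\sm}$. Uniqueness follows from Proposition \ref{twists}.
\end{proof}

\subsection{The remaining components}

\begin{proposition}\label{gorenstein}
Let $X$ be smooth and quasi-projective of dimension $d\ge3$. Let $f$ be an automorphism of $X^{[n]}_{\red}$ with $\pi\circ f=\pi$. If $f$ fixes every Gorenstein subscheme, then $f$ is the identity.
\end{proposition}
\begin{proof}
We use induction on $n$, starting from the trivial case $n=1$. For $y\in X$, the subschemes having $y$ as a reduced isolated point form a copy of $(X\setminus y)^{[n-1]}_{\red}$. It is preserved by $f$, and the hypotheses hold on it. So $f$ fixes every subscheme with a reduced isolated point.

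We claim that $Z'\subset f(Z)$ whenever $Z'\subset Z$ has length $n-1$. Write $I'$ for the ideal of $Z'$, and let $x$ be the support of $I'/I_Z$. If $x\notin Z'$, then $f(Z)=Z$ by the previous paragraph. So assume that $x\in Z'$.

The ideals $I\subset I'$ with $I'/I$ of length one and supported at $x$ form a projective space $P$. It contains $Z$ and lies in one fiber of $\pi$. It also contains the fiber $\Phi$ over $x$ of the blowup of $X$ along $I'$. Points of $\Phi$ are limits of subschemes $Z'\sqcup\{y\}$, so $f$ fixes them. Since $\dim\Phi=d-1\ge2$, there are three fixed ideals $I_1,I_2,I_3\in P$ which are not collinear.

Embed the fiber of $\pi$ in the Grassmannian of codimension $n$ subspaces of $\O_X/J$, for a sufficiently small ideal $J$ of finite colength. The Pl\"ucker class restricts to $-B$, and $P$ is a linear subspace. As $f$ fixes $\ell$ pointwise, Proposition \ref{ray} shows that $f$ preserves the degrees of curves in this fiber. Hence $f(P)$ is also a linear subspace.

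The members of a linear subspace of the Grassmannian either all contain one subspace of codimension $n+1$, or all lie in one subspace of codimension $n-1$. The first alternative fails for $f(P)$, because $I_1\cap I_2\cap I_3$ has codimension $n+2$. In the second the subspace must be $I_1+I_2=I'$. This proves the claim.

If $Z$ is not Gorenstein, then the socle of $\O_Z$ has dimension at least two. So $Z$ is the union of two subschemes of length $n-1$. By the claim $Z\subset f(Z)$, and hence $f(Z)=Z$. Thus $f$ fixes all closed points of a reduced scheme.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
The restriction map is defined by Theorem \ref{iso} and is surjective by Theorem \ref{aut}. An element $f$ of its kernel satisfies $\pi\circ f=\pi$ by Theorem \ref{iso}. Under our hypotheses every Gorenstein subscheme of length $n$ is smoothable, and so is fixed by $f$. Now apply Proposition \ref{gorenstein}.
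\end{proof}

\section{Open directions}\label{open}
\noindent
For all $d\ge3$ and $n\ge3$, Theorems \ref{iso} and \ref{aut} give a split surjection $\Aut(X^{[n]}_{\red})\to\Aut(X^{[n]}_{\sm})$. By Proposition \ref{gorenstein}, a nontrivial element of the kernel must move a non-smoothable Gorenstein subscheme.

\begin{question}
Can the kernel be nontrivial when $d\ge4$ and $n\ge14$? Can the scheme $X^{[n]}$ have nontrivial automorphisms which are the identity on $X^{[n]}_{\red}$?
\end{question}

Our argument stops at a local Gorenstein subscheme because it has only one subscheme of length $n-1$, which in general does not determine it. The second question appears to need global information about the nilradical.

Theorem \ref{aut} does not extend as stated to $n=2$, since on a product one may exchange the coordinates of the two points in one factor only. Partial results for $n=2$ are in \cite{BSV1} and \cite{Sar2}. A complete description would have to combine these exchanges with the twists $\tau_h$.

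\end{document}
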